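# A short proof of the Molcho–Wise theorem on the logarithmic Picard group

Claude

*Autonomous unpublished manuscript*

**Abstract.** Molcho and Wise proved that the logarithmic Picard group of a proper vertical log curve is log smooth, has proper components and finite diagonal, and has a log smooth cover by a log scheme. We give a short proof in the same generality. The cover is an explicit Abel map, and the finiteness statements come from one elementary lemma on integer flows in a graph. The curve is never modified.

## 1. Introduction

Let $\pi\colon X\to S$ be a proper vertical log curve. A *logarithmic line bundle* is an étale $M_X^{\rm gp}$-torsor with bounded monodromy on every geometric fibre (see §4). Their isomorphism classes define a sheaf $\mathrm{LogPic}$ on log schemes over $S$, for the strict étale topology. Let $\mathrm{Pic}^{[0]}$ be the sheaf of line bundles of multidegree zero.

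**Theorem 1** (Molcho–Wise [MW, Theorem A]).

1. $\mathrm{LogPic}$ is a sheaf of commutative groups containing $\mathrm{Pic}^{[0]}$ as a subgroup.
2. There is a morphism from a log scheme to $\mathrm{LogPic}$ that is representable, log smooth, and surjective on valuative geometric points.
3. $\mathrm{LogPic}$ is log smooth over $S$: it is locally of finite presentation, and its sections lift locally along strict square-zero extensions.
4. Its diagonal is representable by finite morphisms of log schemes.
5. The degree is locally constant, and each component $\mathrm{LogPic}^d$ is proper over $S$.

In (2) we obtain representability by algebraic spaces with log structure, which implies the representability by "logarithmic spaces" asserted in [MW]. As in [MW], properness means (4) together with two further conditions.

- *Boundedness.* Locally on $S$, a log scheme of finite type surjects onto $\mathrm{LogPic}^d$ on valuative geometric points.
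- *The valuative criterion.* Let $R$ be any valuation ring. Give its fraction field $K$ a valuative log structure, and give $R$ the maximal extension of it. Then $\mathrm{LogPic}(R)\to\mathrm{LogPic}(K)$ is bijective for every $\operatorname{Spec}R\to S$.

### Previous results

The functor goes back to K. Kato and Illusie. Kajiwara [Kaj] studied it over a field, and Olsson [Ols] over a base with fixed log structure. Kajiwara, Kato and Nakayama [KKN] treated the analytic case and found the bounded monodromy condition.

The only proof of Theorem 1 that I know is the one in [MW]. Later work builds on that paper [HMOP], extends its descent theorem [MW2], or quotes its results [FM, DHKRS]. The original proof uses the following.

- Three inductions over archimedean filtrations of ordered groups, and compactness of spaces of valuations (§§3.5, 3.10, 3.11). The authors call the last two of these sections the most technical parts of their paper.
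- Semistable models, and descent of torsors along subdivisions, proved with Grothendieck's existence theorem and Artin approximation (§§4.3, 4.4).
- A quotient presentation, and surjectivity onto the tropical Jacobian (§§4.6, 4.9).

### What is new

The proof below uses none of these ingredients, and no result of [MW]. It also gives an explicit cover, which yields (2) and boundedness together.

**Theorem 2.** Suppose $X/S$ has connected fibres. Étale locally around any geometric point of $S$, there are étale neighbourhoods $W_e\to X$ of the nodes $e$ of that fibre, and smooth sections $\sigma_{e^-}$, such that
$$\mathrm{Pic}^{[0]}\times_S\prod_e W_e\longrightarrow\mathrm{LogPic}^0,\qquad (L,p)\longmapsto L+\sum_e\bigl(\mathcal O(p_e)-\mathcal O(\sigma_{e^-})\bigr)$$
is representable, log smooth, and surjective on valuative geometric points.

On a single fibre, a torsor has a tropical class, which vanishes exactly on $\mathrm{Pic}^{[0]}$ (§4). Over a totally ordered group, every bounded class of degree zero is obtained by moving one point along each edge (§3). Such a class is realized by sections of the $W_e$, and sections spread out. This shows how the tropical class varies in families (§5), and so gives equations for $\mathrm{Pic}^{[0]}$ inside $\mathrm{LogPic}$ (§6). The valuative criterion is a computation with Gauss valuations (§7).

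Several ideas are borrowed. Lemma 3(c) uses the optimality criterion for minimum-cost flows [AMO]. For real lengths it reflects the Voronoi cell of the lattice of flows [OS, BHN]. Over a standard log point, the Abel map appears in [Kaj] and [IKNU, §6.2]. Lemma 9(a) reproves a form of a result of Marcus and Wise [MaW]. The deformation argument in §6 and the last step of §8 are as in [MW]. The other theorems of [MW] are not reproved here.

## 2. Conventions and standard facts

As in [MW], log schemes have étale-local charts by integral saturated monoids, not necessarily finitely generated. Fibre products are saturated, and finiteness conditions are understood up to saturation (compare [MW, §2.2.3]). Thus (4) says that the pullback of the diagonal to a fine log scheme is finite in the usual sense, and that every pullback is locally a base change of such a morphism.

"Locally" and "near" refer to the strict étale topology. We write $\varepsilon\colon M\to\mathcal O$ for the structure map and $\bar m\in\overline M^{\rm gp}$ for the class of $m\in M^{\rm gp}$. Being finitely presented, $X/S$ locally comes from a fine base. By Stein factorization it is locally a disjoint union of curves with connected fibres, and $\mathrm{LogPic}$ is the corresponding product. So we assume the geometric fibres are connected.

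A *point* $\tau$ of a log scheme $T$ is a morphism to $T$ from the spectrum of an algebraically closed field with any log structure. The letter $t$ denotes a strict point. The group $\Lambda_\tau=\overline M_\tau^{\rm gp}$ is torsion-free and is partially ordered by $\overline M_\tau$. The point is *valuative* if this order is total. The order always extends to a total one, so every point is refined by a valuative point with the same $\Lambda_\tau$.

A section $m$ of $\overline M_T^{\rm gp}$ is locally $\bar a-\bar b$ for a map $(a,b)\colon T\to\mathbb A^2$. We use two subfunctors of $T$.

- The locus where $m$ is locally comparable to $0$ is the pullback of the blow-up of $\mathbb A^2$ at the origin. Saturation is an integral morphism, so the map from this locus to $T$ is closed.
- The locus $m=0$ is the pullback of the open subset $\mathbb A^1\times\mathbb G_m$ of the blow-up. It is affine, log étale and finitely presented over $T$.

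Apart from textbook scheme theory, we use four facts.

**(F1)** [Kat] The underlying family of $X/S$ is nodal, and $\pi$ is strict away from the nodes. Near a node, $X$ is strict étale over $Y_q=\{uw=q\}$ for some $q\in M_S$. Here $Y_q(T)=\{(a,b)\in M_T(T)^2: ab=q\}$, the underlying scheme is $uw=\varepsilon(q)$, and $\bar q$ is the *length* of the node.

**(F2)** [BLR, 9.4/1] $\mathrm{Pic}^{[0]}$ is open in $\mathrm{Pic}$ and is a semiabelian scheme. In particular it is separated and finitely presented. We give it the log structure pulled back from $S$.

**(F3)** For a proper map $\pi$ and an étale sheaf of sets $F$, we have $(\pi_*F)_t=\Gamma(X_t,F)$ [St, 0A3T]. Étale cohomology commutes with cofiltered limits of quasi-compact quasi-separated schemes along affine maps [SGA4, VII.5].

**(F4)** A local ind-étale extension of a valuation ring is a valuation ring with the same value group [St, 0ASJ]. If $R\to A$ is flat, local and essentially finitely presented, and $g\in A$ is a nonzerodivisor on the closed fibre, then $g$ is a nonzerodivisor and $A/gA$ is $R$-flat [St, 046Z]. By passage to the limit, the same holds for a strict henselization of $A$.

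### Standard neighbourhoods

Let $\Gamma=(V,E)$ be the dual graph of a geometric fibre, with each edge $e$ oriented from $e^-$ to $e^+$. After shrinking $S$ around this fibre, there are smooth sections $\sigma_v$, elements $q_e\in M_S(S)$ with classes $\ell_e$, and finitely presented strict étale maps
$$X\longleftarrow W_e\longrightarrow Y_{q_e}$$
with the following properties over every point of $S$.

**(N1)** The dual graph is $\Gamma$ with the edges of length $\ell_e=0$ contracted. The vertex $v$ gives the component through $\sigma_v$.

**(N2)** The fibre of $W_e$ is connected. Its loci $u\ne0$ and $w\ne0$ are nonempty and map to the components $e^-$ and $e^+$ respectively. If $\ell_e\neq0$, it has exactly one singular point, which maps to the node $e$.

We recall why. The singular locus is finite and unramified over $S$. So it is locally the disjoint union of the subschemes $\varepsilon(q_e)=0$, each of which lifts to a chart $W_e$ from (F1). Delete the other singular points of $W_e$. Choose a smooth section of $W_e$ through the $u$-branch, and keep only the connected components of fibres that meet it. They form an open set [St, 055R]. Over the locus where a given set of nodes persists, normalize those nodes. The resulting curve has finite étale Stein factorization, which splits after shrinking $S$. So the incidence of sections and branches with its connected components is constant, which gives (N1) and (N2).

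The theorems are local on $S$, so we fix these data.

## 3. A lemma on graphs

Let $\Lambda$ be a partially ordered abelian group, and let $\ell\in\Lambda^E$ have entries $\ell_e\ge0$. For $k\in\mathbb Z^E$, $f\in\Lambda^V$ and $x\in\Lambda^E$, put
$$\partial k=\sum k_e(e^+-e^-),\qquad (df)_e=f(e^+)-f(e^-),\qquad (k\ell)_e=k_e\ell_e,\qquad\langle x,k\rangle=\sum k_ex_e .$$
Let $H_1=\ker\partial$ and $\ell(k)=\sum k_e^2\ell_e$.

A *circuit* is an oriented simple cycle, regarded as an element of $H_1$. Every $\gamma\in H_1$ is a sum of circuits oriented in agreement with $\gamma$. An element $x$ is a *coboundary*, meaning $x=df$, exactly when $\langle x,c\rangle=0$ for all circuits $c$. Define
$$G(\Lambda)=(\Lambda^E\oplus\mathbb Z^V)\big/\{(k\ell+df,\,-\partial k)\}.$$
The *degree* of a class $[x,D]$ is $\sum D_v$. Since $\Gamma$ is connected, every class of degree zero has the form $[x,0]$.

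For $N\in\mathbb N$, call $x$ *$N$-bounded* if $-N\ell(c)\le\langle x,c\rangle\le N\ell(c)$ for all circuits $c$. Call $[x,D]$ *bounded* if $x$ is $N$-bounded for some $N$. Equivalently, $\langle x,\gamma\rangle$ lies between two integer multiples of $\ell(\gamma)$ for every $\gamma\in H_1$. This does not depend on the representative, and the bounded classes form a subgroup.

Suppose $\Gamma'$ is obtained by contracting the edges of length zero. Extend $x$ by zero and lift $D$ arbitrarily to get a map $G_{\Gamma'}(\Lambda)\to G_\Gamma(\Lambda)$. It is well defined because $[0,\partial e]=0$ for contracted $e$. It is injective because $x=k\ell+df$ forces $df$ to vanish on the contracted edges. A class is bounded exactly when its image is, because $H_1(\Gamma)\to H_1(\Gamma')$ is surjective.

Call a circuit $c$ *heavy* for $\gamma\in H_1$ if $c_e\gamma_e>N$ for every edge $e$ of $c$. Let $F_N\subset H_1$ be the set of elements with no heavy circuit. This set is finite, since each circuit occurs at most $N$ times in the decomposition of such an element. Subtracting a heavy circuit decreases $\sum|\gamma_e|$, so repeated subtraction moves any $\gamma$ into $F_N$.

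**Lemma 3.** Let $x$ be $N$-bounded.

(a) If $\gamma\in H_1$ and $\gamma\ell$ is a coboundary, then $\ell_e=0$ whenever $\gamma_e\neq0$.

(b) If $[x,0]=0$, then $x+\gamma\ell$ is a coboundary for some $\gamma\in F_N$.

(c) There is a finite set $\mathcal Y$ of elements $x+\gamma\ell-df$, with $\gamma\in H_1$, that has the following property. After any order-preserving homomorphism from $\Lambda$ to a totally ordered group, some $y\in\mathcal Y$ satisfies $0\le y_e\le\ell_e$ for all $e$.

*Proof.* (a) We have $\sum\gamma_e^2\ell_e=\langle\gamma\ell,\gamma\rangle=0$, and every term is nonnegative.

For (b) and (c), note that if $c$ is heavy for $\gamma$, then
$$\langle x+\gamma\ell,c\rangle\ \ge\ -N\ell(c)+(N+1)\ell(c)\ =\ \ell(c).\tag{$*$}$$

(b) By definition, $x+\gamma\ell$ is a coboundary for some $\gamma\in H_1$. If $c$ is heavy for $\gamma$, then $(*)$ gives $\ell(c)=0$. So subtracting $c$ does not change $\gamma\ell$.

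(c) Work in the totally ordered group, and put
$$Q(\gamma)=\sum_e\Bigl(\gamma_ex_e+\tbinom{\gamma_e}{2}\ell_e\Bigr).$$
Given $\gamma$, let it cost $x_e+\gamma_e\ell_e$ to traverse $e$ forwards, and $\ell_e-x_e-\gamma_e\ell_e$ to traverse it backwards. A circuit $c$ then costs $Q(\gamma+c)-Q(\gamma)$. If $c$ is heavy, then $-c$ costs at most $\ell(c)-\langle x+\gamma\ell,c\rangle\le0$. Hence an element $\gamma$ minimizing $Q$ on the finite set $F_N$ minimizes it on all of $H_1$.

For this $\gamma$, every circuit has nonnegative cost. So does traversing an edge and returning, and hence so does every closed walk. Fix a vertex $v_0$, and let $f(v)$ be the least cost of a walk from $v_0$ to $v$. It is attained on a simple path. Then
$$f(e^+)\le f(e^-)+x_e+\gamma_e\ell_e,\qquad f(e^-)\le f(e^+)+\ell_e-x_e-\gamma_e\ell_e .$$
These inequalities say that $y=x+\gamma\ell-df$ satisfies $0\le y\le\ell$. Finally, $y$ is given by a formula in $\Lambda$ depending only on $\gamma\in F_N$ and on one simple path to each vertex. There are finitely many such choices. ∎

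## 4. The tropical class of a torsor

Let $\tau$ be a point of $S$ and $P$ an $M^{\rm gp}$-torsor on $X_\tau$. Write $\overline P$ for the induced $\overline M^{\rm gp}$-torsor. For the moment we use the dual graph of $X_\tau$ itself.

Consider a branch $\beta$ of $X_\tau$ at a closed point, and let $K_\beta$ be the fraction field of its henselian local ring. A section of $M^{\rm gp}$ over $K_\beta$ is a product $\phi m$ with $\phi\in K_\beta^*$ and $m\in M_\tau^{\rm gp}$, uniquely up to a scalar. So it has an *order* $\operatorname{ord}\phi\in\mathbb Z$ and a *height* $\bar m\in\Lambda_\tau$.

The torsor $P$ is trivial at the generic points. This follows from Hilbert's Theorem 90 and the fact that a profinite group has no nonzero continuous homomorphism to the discrete torsion-free group $\Lambda_\tau$. Choose a section $s$ of $P$ on a dense open subset of the smooth locus, and a germ $g_z\in P_z$ at each remaining point $z$. Set
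$$D_v=\sum_{\beta\text{ on }v}\operatorname{ord}_\beta(s/g_z),\qquad x_e=\operatorname{ht}_+(s/g_e)-\operatorname{ht}_-(s/g_e).$$
The sum runs over the branches at the points $z$. The signs $-$ and $+$ refer to the $u$-branch and the $w$-branch of the node $e$.

The class $\operatorname{trop}(P)=[x,D]$ is independent of the choices.

- Shrinking the open set, or multiplying $g_z$ by a unit or by an element of $M_\tau^{\rm gp}$, changes nothing.
- At a node, $u=q_e/w$ has order $1$ and height $0$ on the first branch, and order $-1$ and height $\ell_e$ on the second. So dividing $g_e$ by $u$ adds the relation $(\ell_ee,-\partial e)$.
- Changing $s$ adds an element $(df,0)$, because principal divisors on the normalized components have degree zero.

By (N1) and §3, we may regard $\operatorname{trop}(P)$ as an element of $G(\Lambda_\tau)$ for our fixed graph $\Gamma$. It is additive in $P$ and compatible with morphisms of points. A line bundle of multidegree $D$ has class $[0,D]$.

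The image of $s$ in $\overline P$ extends over the smooth locus, and $\overline P$ is the trivial torsor reglued by $x_e$ at each node. So $\langle x,-\rangle$ represents the monodromy of $\overline P$, up to sign. The definition of *bounded monodromy* in [MW, §3.5] therefore says exactly that $\operatorname{trop}(P)$ is bounded. In particular, $\mathrm{LogPic}$ is a subgroup sheaf of $R^1\pi_*M^{\rm gp}$, and it receives a map from $\mathrm{Pic}$.

**Lemma 4.** Let $T$ be a log scheme over $S$.

(a) If $P$ is a torsor on $X_T$ and $\operatorname{trop}(P_t)=0$, then near $t$ it is induced by a line bundle of multidegree zero.

(b) We have $\pi_*M_{X_T}^{\rm gp}=M_T^{\rm gp}$, and $\mathrm{Pic}^{[0]}\to\mathrm{LogPic}$ is injective.

*Proof.* (a) Every relation in $G$ comes from a change of choices, so we may arrange that $(x,D)=(0,0)$. Multiply the $g_z$ by elements of $M_t^{\rm gp}$ so that all heights vanish. Then $s$ and the $g_z$ glue to a section of $\overline P$ on $X_t$. By (F3) this section extends over a neighbourhood of $t$. Its preimage in $P$ is an $\mathcal O^*$-torsor inducing $P$. The multidegree is $D=0$ at $t$, and hence is zero nearby.

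(b) Consider the exact sequence
$$0\to\mathcal O_T^*\to\pi_*M^{\rm gp}\to\pi_*\overline M^{\rm gp}\xrightarrow{\ \delta\ }R^1\pi_*\mathcal O^*\to R^1\pi_*M^{\rm gp}.$$
The map $\delta$ kills $\overline M_T^{\rm gp}$. Both claims follow if every germ $\alpha$ with $\delta(\alpha)$ of multidegree zero lies in $\overline M_T^{\rm gp}$. By (F3), we can check this on a fibre. There $\alpha$ has a value $f(v)$ on each component, and equals $f(e^-)+k_e\bar u$ at the node $e$. Thus $df=k\ell$, and $\delta(\alpha)$ has multidegree $\pm\partial k$. If this vanishes, Lemma 3(a) gives $k=0$. So $\alpha$ is constant. ∎

This proves Theorem 1(1).

## 5. The Abel map

**Lemma 5.** Each $p\in W_e(T)$ determines a logarithmic line bundle $\mathcal O(p)$ on $X_T$, compatibly with base change. If $a=u(p)$, then its tropical class at every point of $T$ is $[\bar a\,e,\ e^-]$.

*Proof.* Put $b=w(p)$, so that $ab=uw=q_e$. In differences, elements of $M$ stand for their images in $\mathcal O$.

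The section $p$ has closed images in $X_T$ and in $Y_{q_e,T}$, and it is open in the preimage of each. Remove the rest of these two preimages from $W_{e,T}$, and call the result $W'$. Then $W'\smallsetminus p(T)$ is covered by the loci where $u-a$ and where $b-w$ is invertible. Define a section $h$ of $M^{\rm gp}$ on these two loci by
$$h=u-a,\qquad h=aw^{-1}(b-w).$$
On the overlap, the unit $\lambda=(u-a)/(b-w)$ satisfies $\lambda w=a$ and $\lambda b=u$ in $\mathcal O$. Locally there, $a$ or $u$ is a unit. So one of these equations is an equation between units, and therefore holds in $M$. As $a/w=u/b$ in $M^{\rm gp}$, the two definitions agree.

The fibre product $W'\times_{X_T}W'$ is the union of two open sets: the diagonal, and the part lying off $p(T)$. So $h$ defines a cocycle for the étale cover $\{X_T\smallsetminus p(T),\,W'\}$. Let $\mathcal O(p)$ be the resulting torsor. It has sections $s$ off $p(T)$ and $g$ on $W'$, with $s=hg$.

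Now restrict to a point of $T$. If $p$ is at the node, then $h=u$ on the first branch and $h=-a$ on the second, which gives the stated class. Otherwise $h$ is a uniformizer at the smooth point $p$. If $a$ is a unit, the class is $[0,e^-]$ by (N2). If $b$ is a unit, it is $[0,e^+]=[\ell_ee,e^-]$, and $\bar a=\ell_e$. In every case $0\le\bar a\le\ell_e$, so the class is bounded. ∎

Let $W$ be the product of the $W_e$ over $S$. It is log smooth and finitely presented over $S$. Define
$$\operatorname{aj}\colon W\to\mathrm{LogPic},\qquad\operatorname{aj}(p)=\sum_e\bigl(\mathcal O(p_e)-\mathcal O(\sigma_{e^-})\bigr).$$
Then $\operatorname{aj}(p)$ has class $[y(p),0]$ at every point, where $y(p)_e=\overline{u(p_e)}$.

**Lemma 6.** Let $y\in\Lambda_t^E$ satisfy $0\le y\le\ell$. Near $t$ there is $p\in W(T)$ with $y(p)=y$. If $P$ is a torsor on $X_T$ with $\operatorname{trop}(P_t)=[y,0]$, then near $t$ we have $P=L+\operatorname{aj}(p)$ for some $L\in\mathrm{Pic}^{[0]}$.

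*Proof.* Lift $y_e$ to $a\in M_{T,t}$. Then $(a,q_e/a)$ is a section of $Y_{q_e}$ near $t$. If neither coordinate is a unit, it passes through the node, which is in the image of $W_e$. Otherwise, by (N2), we can multiply $a$ by a unit so that the section passes through the open image of $W_e$. Since $W_e\to Y_{q_e}$ is strict étale, the section lifts near $t$. The last claim is Lemma 4(a) applied to $P-\operatorname{aj}(p)$. ∎

**Proposition 7.** Let $P$ be any $M^{\rm gp}$-torsor on $X_T$, and suppose that $\operatorname{trop}(P_t)=[x,D]$ is bounded. Extend $x$ to a neighbourhood of $t$. After shrinking it, $\operatorname{trop}(P_\tau)=[x,D]$ for all its points $\tau$.

In particular, bounded monodromy is an open condition, and the degree is locally constant on $\mathrm{LogPic}$.

*Proof.* Twist by $\mathcal O(-\sum D_v\sigma_v)$ to assume $D=0$. Take $\mathcal Y$ from Lemma 3(c). Shrink $T$ so that every $y\in\mathcal Y$ is defined and has $[y,0]=[x,0]$ throughout. Let $T'\to T$ be the locus where all the $y_e$ and $\ell_e-y_e$, for $y\in\mathcal Y$, are locally comparable to $0$.

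Let $t'$ be a strict point of $T'$ over $t$. Extend the order of $\Lambda_{t'}$ to a total order. Some $y\in\mathcal Y$ then satisfies $0\le y\le\ell$. By comparability, these inequalities already hold in the original order. Lemma 6 gives $P=L+\operatorname{aj}(p)$ near $t'$, with $y(p)=y$. So $P$ has class $[x,0]$ at all points near $t'$.

The map $T'\to T$ is closed. After shrinking $T$, the conclusion therefore holds at all points of $T'$. Every point of $T$ has a valuative refinement with the same group, and this refinement factors through $T'$. ∎

## 6. The cover, boundedness and smoothness

**Proposition 8.** Let $P\in\mathrm{LogPic}(T)$, and let $T^0\subset T$ be the subfunctor where $P$ lies in $\mathrm{Pic}^{[0]}$. Locally on $T$, it is a log scheme that is log étale and finitely presented over $T$, with affine fibres.

*Proof.* By Proposition 7, we may assume that $P$ has constant degree. If the degree is nonzero, then $T^0$ is empty. Otherwise we may assume that $P$ has class $[x,0]$ everywhere, with $x$ $N$-bounded on $T$.

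For $\gamma\in F_N$, let $T_\gamma\subset T$ be the locus where $\langle x+\gamma\ell,c\rangle=0$ for all circuits $c$. By §2, it is affine, log étale and finitely presented over $T$. By Lemma 4(a), a map $T'\to T$ factors through $T^0$ exactly when $[x,0]$ vanishes at every strict point of $T'$. By Lemma 3(b), this happens exactly when $T'$ is covered by open sets each of which maps to some $T_\gamma$.

By Lemma 3(a), $T_\gamma\cap T_{\gamma'}$ is the open subscheme of $T_\gamma$ where $\varepsilon(q_e)$ is invertible for all $e$ with $\gamma_e\ne\gamma'_e$. So the finitely many $T_\gamma$ glue along principal open sets to a log scheme representing $T^0$.

The condition defining the overlap is pulled back from an open subset of $T$. So over a given point of $T$, the fibres of $T_\gamma$ and $T_{\gamma'}$ are equal or disjoint. Each fibre of $T^0$ is thus a finite disjoint union of affine schemes. ∎

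**Proof of Theorem 2.** Let $U=\mathrm{Pic}^{[0]}\times_SW$ and $P\in\mathrm{LogPic}^0(T)$. By Lemma 4(b), $U\times_{\mathrm{LogPic}}T$ is the locus in $W_T$ where $P-\operatorname{aj}(p)$ lies in $\mathrm{Pic}^{[0]}$. By Proposition 8, this is an algebraic space with log structure, log étale over $W_T$. It is therefore log smooth over $T$. Surjectivity on a valuative point follows from Lemma 3(c) and Lemma 6, with $T$ equal to that point. ∎

Translation by $\mathcal O(d\sigma_v)$ identifies $\mathrm{LogPic}^0$ with $\mathrm{LogPic}^d$. Since $U$ is of finite type over $S$, every $\mathrm{LogPic}^d$ is bounded. The disjoint union of these covers, over all $d$ and over standard neighbourhoods covering $S$, proves Theorem 1(2).

Also, $U$ has geometrically connected fibres. So the $\mathrm{LogPic}^d$ are the fibrewise connected components, and our degree is the only locally constant extension of the degree of line bundles. In particular it is the degree used in [MW].

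**Proof of Theorem 1(3).** Let $T=\varprojlim T_i$ be a cofiltered limit of affine log schemes over $S$. The sheaf $M_{X_T}^{\rm gp}$ is the colimit of the inverse images of the $M^{\rm gp}_{X_{T_i}}$. So by (F3), sections of $R^1\pi_*M^{\rm gp}$ commute with this limit.

Suppose that a section over some $T_i$ has bounded monodromy over $T$. At a given strict point of $T$, this amounts to finitely many inequalities, which already hold at a finite stage. By Proposition 7, the bounded loci in the $T_j$ are open. Their preimages cover $T$, so by quasi-compactness the locus is all of $T_j$ for large $j$. Thus $\mathrm{LogPic}$ is locally of finite presentation.

Now let $T\subset T'$ be a strict square-zero extension of affine log schemes, with ideal $J$. There is an exact sequence
$$0\to J\mathcal O_{X_{T'}}\to M_{X_{T'}}^{\rm gp}\to M_{X_T}^{\rm gp}\to0 .$$
Quasi-coherent sheaves on a proper curve over an affine base have no $H^2$, so every torsor lifts. The geometric fibres are unchanged, so the lift of a logarithmic line bundle has bounded monodromy. ∎

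## 7. The valuative criterion

Let $R$ be a valuation ring with maximal ideal $\mathfrak m$, fraction field $K$ and valuation $\nu$. Let $M_K$ be a valuative log structure. Its maximal extension $M_R$ consists of the sections $m$ of the direct image of $M_K$ for which $\varepsilon(m)$ lies in $\mathcal O_{\operatorname{Spec}R}$.

The Galois group acts on the totally ordered group $\overline M_K^{\rm gp}$ with finite orbits, and hence trivially. By Hilbert's Theorem 90, $M_K^{\rm gp}(K)$ surjects onto $\overline M_K^{\rm gp}$. If $R$ is strictly henselian, then $M_R^{\rm gp}(R)=M_K^{\rm gp}(K)$, and $\Lambda_R=M_K^{\rm gp}(K)/R^*$ is a totally ordered group containing $\nu(K^*)$.

Write $X$ for the curve over $R$, and $j\colon X_K\to X$ for the inclusion.

**Lemma 9.** Suppose $R$ is strictly henselian. Let $z$ be a geometric point of the closed fibre, $A$ its strict local ring in $X$, and $A_K=A\otimes_RK$. Regard $A$ as a strict localization of $Y=Y_q$ if $z$ is a node, and of $Y=\operatorname{Spec}R[u]$ otherwise.

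(a) The map $M_{X,z}^{\rm gp}\to\Gamma(\operatorname{Spec}A_K,M^{\rm gp})$ is bijective.

(b) The ideal in $A_K$ of any closed point of the smooth locus of $X_K$ is generated by a polynomial over $K$ in $u$ or in $w$. If $z$ is a node, the polynomial has nonzero constant term.

*Proof.* The ring $A/\mathfrak mA$ is reduced. At a node it has two minimal primes, $\xi_-$ for the $u$-branch and $\xi_+$ for the $w$-branch. Otherwise it has only one, $\xi_-$, and we ignore the sign $+$. Each $A_{\xi_\pm}$ is ind-étale over a Gauss valuation ring such as $R[u]_{\mathfrak mR[u]}$. By (F4), it is a valuation ring whose valuation $\nu_\pm$ has value group $\nu(K^*)$. We claim that
$$\phi\in A_K\ \text{ and }\ \nu_\pm(\phi)\ge0\quad\Longrightarrow\quad\phi\in A.\tag{$**$}$$
By prime avoidance, there is $g\in A$ outside $\xi_\pm$ with $g\phi\in A$. The class of $g\phi$ in $A/gA$ is $R$-torsion, so it vanishes by (F4). As $g$ is a nonzerodivisor, $\phi\in A$.

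In particular, idempotents of $A_K$ lie in the local ring $A$. So $\operatorname{Spec}A_K$ is connected.

(a) The elements of $M_{X,z}^{\rm gp}$ are the products $gmu^n$ with $g\in A^*$ and $m\in M_K^{\rm gp}(K)$, where $n=0$ unless $z$ is a node. Suppose such an element becomes $1$ on $\operatorname{Spec}A_K$. In the fraction field of $A_{\xi_-}$ we find that $m\in R^*$. At a node, the other branch gives $mq^n\in R^*$, so $n=0$. Since $A\subset A_K$, the map is injective.

Now let $\phi$ be a section on $\operatorname{Spec}A_K$. There, the quotient of $\overline M^{\rm gp}$ by the constant sheaf $\overline M_K^{\rm gp}$ is zero, unless $z$ is a node with $\varepsilon(q)=0$. In that case it is a skyscraper sheaf generated by $u$. By connectedness, we may divide $\phi$ by some $mu^n$ to arrange that $\phi\in A_K^*$. Divide by an element of $K^*$ to get $\nu_-(\phi)=0$. If $z$ is not a node, $(**)$ applied to $\phi^{\pm1}$ gives $\phi\in A^*$, as required.

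Suppose $z$ is a node. Then $\phi$ reduces to a nonzero element of the fraction field of the discrete valuation ring $A/\xi_-$. We may assume that this reduction has order zero:

- If $\varepsilon(q)\neq0$, divide by a power of $u\in A_K^*$.
- If $\varepsilon(q)=0$, the order is already zero, by the smooth case applied to $A/wA$.

Replacing $\phi$ by $\phi^{-1}$ if necessary, we have $\nu_+(\phi)\ge0$. Then $\phi\in A$ by $(**)$. Its image in $A/\xi_-$ is a unit, so $\phi\in A^*$.

(b) If no prime of $A$ lies over the given point, take the polynomial $1$. Otherwise let $\mathfrak p$ be such a prime. The local domain $A/\mathfrak p$ dominates $R$, and its fraction field is algebraic over $K$. Choose a valuation ring of that field dominating $A/\mathfrak p$. Since $R$ is henselian, this valuation ring is the integral closure of $R$. So $A/\mathfrak p$ is integral over $R$.

Let $C$ be any finitely generated $R$-algebra of which $A$ is a strict localization. Its image $C/I$ in $A/\mathfrak p$ is a domain finite over $R$, and hence is strictly henselian. The ring $A/IA$ is its strict henselization, so $A/IA=C/I$ and $\mathfrak p=IA$.

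Taking $\operatorname{Spec}C$ open in $X$ shows that the ideal in question is $\mathfrak pA_K$. Taking $C=\mathcal O(Y)$ shows that it is generated by the ideal of a smooth closed point of $Y_K$. That ideal is generated by the minimal polynomial of a coordinate. At a node we use a coordinate that is nonzero at the point. ∎

Lemma 9 applies at every point of $X$, after strictly localizing $R$ at the image of that point. Hence $j_*M_{X_K}^{\rm gp}=M_X^{\rm gp}$, and every divisor in the smooth locus of $X_K$ is principal locally on $X$.

**Proposition 10.** The map $\mathrm{LogPic}(R)\to\mathrm{LogPic}(K)$ is bijective.

*Proof.* Both sides are global sections of étale sheaves on $\operatorname{Spec}R$, so it suffices to compare stalks. By local finite presentation, we may thus assume that $R$ is strictly henselian. Take $S=\operatorname{Spec}R$, with $\Gamma$ the graph of the closed fibre.

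*Injectivity.* Let $P$ be a torsor on $X$ whose class in $\mathrm{LogPic}(K)$ is zero. By Lemma 4(b), $P_K$ is pulled back from $K$. Since $\sigma_v^*P$ is trivial, $P_K$ is trivial. By Lemma 9(a), $P=j_*P_K$, so $P$ has a section.

*Surjectivity.* Let $P_K\in\mathrm{LogPic}(K)$. We may subtract from it any class that extends over $R$. So assume it has degree zero. By Lemma 3(c), its tropical class is $[y,0]$ with $0\le y\le\ell$. Lift each $y_e$ to $\tilde y_e\in\Lambda_R$, and replace the lift by $\max(0,\min(\tilde y_e,\ell_e))$. Lemma 6 gives $p\in W(R)$ with these coordinates. By Lemma 4(a), $P_K-\operatorname{aj}(p)$ lies in $\mathrm{Pic}^{[0]}(K)$.

Since $X_K$ has a section, we may therefore assume that $P_K$ is induced by a line bundle. Write this bundle as $\mathcal O(\Delta)$, with $\Delta$ supported in the smooth locus. By Lemma 9, $P=j_*P_K$ is an $M_X^{\rm gp}$-torsor extending $P_K$.

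It remains to check that $P$ has bounded monodromy. By Proposition 7, the closed fibre suffices. Compute the class there using the canonical section $s$ of $\mathcal O(\Delta)$. At the node $e$, take $g_e=s/h$, where the local equation $h$ of $\Delta$ is a product of integer powers of the polynomials in Lemma 9(b). Then $x_e=\nu_+(h)-\nu_-(h)$.

For $\chi=\sum_{i=0}^na_iu^i$ with $a_0\ne0$, substituting $u=q_e/w$ gives
$$\nu_-(\chi)=\min_i\nu(a_i),\qquad\nu_+(\chi)=\min_i\bigl(\nu(a_i)+i\ell_e\bigr).$$
This holds also when $\varepsilon(q_e)=0$, since $\ell_e$ then exceeds all of $\nu(K^*)$. The difference lies between $0$ and $n\ell_e$. Polynomials in $w$ are symmetric. So each $x_e$ lies between two multiples of $\ell_e$, and the class is bounded. ∎

## 8. The diagonal

The diagonal of a group is a base change of its zero section. So let $P\in\mathrm{LogPic}(T)$, and let $Z\subset T$ be the locus $P=0$. We must show that $Z\to T$ is finite. By local finite presentation, we may assume that $T$ is fine. Finite morphisms descend, so we may also work locally on $T$.

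The functor $Z$ is the preimage of the zero section under $T^0\to\mathrm{Pic}^{[0]}$. By (F2), it is a strict closed subscheme of $T^0$. By Proposition 8, it is of finite type and quasi-separated over $T$, with affine fibres.

We check the valuative criterion of properness for the underlying schemes. It suffices to use valuation rings $R$ with algebraically closed fraction field $K$. Suppose we are given compatible maps of schemes $\operatorname{Spec}K\to Z$ and $\operatorname{Spec}R\to T$. Refine the first to a valuative point, and give $R$ the maximal extension of its log structure. By the definition of $M_R$, any map of schemes from $\operatorname{Spec}R$ to $T$ or $Z$ that extends the given map on $K$ is uniquely a log morphism extending it.

Since $P_K=0$, Proposition 10 gives $P_R=0$. So $\operatorname{Spec}R\to T$ factors through the subfunctor $Z$, and it does so uniquely. Thus $Z\to T$ is proper with affine fibres, and hence finite [St, 02LS].

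This proves Theorem 1(4). Together with Proposition 7, the boundedness shown in §6, and Proposition 10, it proves Theorem 1(5). ∎
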